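\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\tD}{\tilde D}
\newcommand{\tX}{\tilde X}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Circle actions without K-contact structures]{Smale-Barden manifolds admitting a fixed point free circle action but no K-contact structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Geiges-Koll\'ar condition, which is necessary for a simply connected compact $5$-manifold to admit a K-contact structure, is not sufficient. We find two further obstructions, one for rational homology spheres and one for manifolds with $b_2=1$.
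\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a geometric structure is made of two compatible pieces, it is natural to ask whether a manifold that carries each piece separately also carries the whole structure. For K-contact geometry the pieces are a contact form and a circle action. Indeed, a compact manifold is K-contact if and only if it has a contact form whose Reeb field generates a circle action \cite{BG,R}. Such an action has no fixed points.

For simply connected compact $5$-manifolds, or \emph{Smale-Barden manifolds}, both pieces are well understood. These manifolds are determined by the group $H_2(M,\ZZ)$ together with $w_2$ \cite{B,S}. Geiges \cite{Ge} found which of them are contact, and Koll\'ar \cite{K} found which of them have a fixed point free circle action. The resulting restrictions are known as the \emph{G-K condition} (Definition \ref{def:GK}). Every K-contact Smale-Barden manifold satisfies it \cite[Corollary 10.2.11]{BG}.

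In the Sasakian case, which is the subject of \cite[Question 10.2.1]{BG}, there are further restrictions. Koll\'ar \cite{K} found one for rational homology spheres. Mu\~noz \cite{M2} found one for $b_2=2$, and used it to exhibit a K-contact Smale-Barden manifold that is not Sasakian. His construction has been extended and made effective by Mu\~noz and Rojo \cite{MR}. These arguments take place on an algebraic surface, and they rely on the orbifold Bogomolov-Miyaoka-Yau inequality to bound the number of its singular points.

In the K-contact case the algebraic surface becomes a symplectic orbifold, where that inequality is not available (see the questions raised by Jo and Park in \cite{JP}). Restrictions have been found for \emph{semi-regular} K-contact structures, those whose orbifold has no singular points \cite{CMST,MT}, but they do not extend to the general case \cite{CMST}. In the positive direction, Mu\~noz and Tralle \cite{MT} proved that the G-K condition is sufficient when $b_2\geq 1$ and each prime occurs in the torsion with a single exponent. To our knowledge, no obstruction to K-contact structures on Smale-Barden manifolds was known apart from the G-K condition. So the first step of the geography problem posed in \cite{CMST,MR,MT} was open.

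\medskip
\centerline{
\begin{minipage}{12cm}
\noindent Question (cf.\ \cite[Section 1]{MT}): {\it Does every Smale-Barden manifold that satisfies the G-K condition admit a K-contact structure?}
\end{minipage}}
\medskip

The answer is negative.

\begin{theorem}\label{thm:main}
There are Smale-Barden manifolds that satisfy the G-K condition, and hence have both a contact structure and a fixed point free circle action, but that admit no K-contact structure. There are such manifolds with $b_2=0$, and there are spin and non-spin ones with $b_2=1$.
\end{theorem}

The examples are explicit. For $b_2=1$ we can take Barden invariant $0$ or $\infty$ and
\begin{equation}\label{eqn:ex1}
H_2(M,\ZZ)=\ZZ\oplus\left(\ZZ_3^6\oplus\ZZ_9^6\right)\oplus\left(\ZZ_5^4\oplus\ZZ_{25}^4\right)\oplus\left(\ZZ_7^2\oplus\ZZ_{49}^2\right).
\end{equation}
For $b_2=0$ we can take the spin manifold with
\begin{equation}\label{eqn:ex0}
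H_2(M,\ZZ)=\bigoplus_{g=1}^{N}\ZZ_{p_g}^{2g},
\end{equation}
where $N\geq 362$ and $p_1,\ldots,p_N$ are any distinct primes.

Both come from general obstructions. Write
\begin{equation}\label{eqn:H2}
H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{p,i}\ZZ_{p^i}^{c(p^i)}.
\end{equation}
For a prime $p$, let $t(p)$ be the number of exponents $i$ with $c(p^i)>0$, and put
$$
\Gamma_p(M)=\left\{\tfrac12 c(p^i)\,|\,c(p^i)>0\right\},\qquad \Gamma(M)=\bigcup_p\Gamma_p(M).
$$

\begin{theorem}\label{thm:one}
Let $M$ be a compact K-contact $5$-manifold with $H_1(M,\ZZ)=0$ and $b_2(M)=1$. Then there is a set of at most two integers that meets $\Gamma_p(M)$ for every prime $p$ with $t(p)=2$.
\end{theorem}

\begin{theorem}\label{thm:zero}
Let $M$ be a compact K-contact $5$-manifold with $H_1(M,\ZZ)=0$ and $b_2(M)=0$. Then for every integer $G\geq1$,
$$
\#\big(\Gamma(M)\cap[1,G]\big)\leq 19\sqrt G .
$$
\end{theorem}

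The order of growth in Theorem \ref{thm:zero} is optimal (Remark \ref{rem:sharp}). We do not know whether the G-K condition also fails to be sufficient for $b_2\geq2$.

Here is the idea of the proofs. The manifold $M$ is a Seifert bundle over a symplectic orbifold $X$ with $b_2(X)=k+1$. We use the main device of \cite{M2}, which builds on \cite{K,MRT}. Each prime with $t(p)=k+1$ forces a basis of $H_2(X,\QQ)$ made of disjoint symplectic surfaces of known genera, and by using many primes one forces many such bases on the same orbifold. In \cite{K,M2} one then discards the few surfaces that pass through singular points. We never bound the number of singular points. Instead, we compare the surfaces with one another, using that a singular point lies on at most two of them.

For $k=1$ this is quick. The parity of $b_2^+$ takes the place of the Hodge index theorem, and it shows that each basis contains a surface of negative square. There is room for only two of these.

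For $k=0$ we use Donaldson's diagonalization theorem to get an inequality for each pair of surfaces. Donaldson's theorem was combined with the canonical spin$^c$ structure by Jo, Park and Park \cite{JPP} in their solution of the algebraic Montgomery-Yang problem, and by Jo and Park \cite{JP} for symplectic orbifolds with rational double points. We twist that structure by the difference of two isotropy surfaces. If the two surfaces have close degrees, the inequality bounds the \emph{total} contribution of the singular points to their intersections with all the other surfaces. Most of these intersection numbers are then nearly integers, and this forces the genera to be sparse.

\section{Basic notions}\label{sec:basic}

All manifolds are connected, and they are closed unless a boundary is mentioned.

\subsection{The G-K condition}

A Smale-Barden manifold $M$ is determined by the group (\ref{eqn:H2}) and by the Barden invariant $i(M)\in\{0,1,\ldots,\infty\}$. Here $i(M)=0$ means that $M$ is spin, and $i(M)=\infty$ means that $w_2:H_2(M,\ZZ)\to\ZZ_2$ is non-zero but vanishes on the torsion. Any group (\ref{eqn:H2}) with all $c(p^i)$ even occurs with $i(M)=0$, and also with $i(M)=\infty$ if $k\geq1$ \cite{B,S}.

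\begin{definition}\label{def:GK}
A Smale-Barden manifold $M$ satisfies the \emph{G-K condition} if:
\begin{enumerate}
\item $i(M)\in\{0,\infty\}$,
\item $t(p)\leq k+1$ for every prime $p$,
\item $t(2)\leq k$ in the case $i(M)=\infty$.
\end{enumerate}
\end{definition}

By \cite{Ge}, item (1) is equivalent to the existence of a co-oriented contact structure. By \cite{K}, the three items together are equivalent to the existence of a fixed point free circle action.

\subsection{K-contact manifolds as Seifert bundles}

A \emph{K-contact structure} consists of a contact form $\eta$ and a $d\eta$-compatible complex structure on $\ker\eta$ that is invariant under the Reeb flow. If $M$ has one, then it has a \emph{quasi-regular} one, whose Reeb flow is a circle action \cite{R}. The orbit space $X$ is then a symplectic cyclic orbifold, and $M\to X$ is a Seifert bundle \cite[Theorem 7.1.3]{BG}.

Let $\dim M=5$. We recall the local picture from \cite[Section 2.3]{M2}. Every point $q\in X$ has a Darboux chart $\CC^2/\ZZ_m$, where $\ZZ_m$ acts diagonally. The generic points of the two coordinate axes have stabilizers of coprime orders $m',m''$. The underlying space of the chart is $\CC^2/\ZZ_d$, where $d=m/(m'm'')$ and $\ZZ_d$ acts freely off the origin. We call $q$ a \emph{singular point} if $d>1$. The singular points form a finite set $P$.

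The axes with non-trivial stabilizer fit together into connected symplectic surfaces $D_i$, the \emph{isotropy surfaces}. We write $g_i$ for the genus of $D_i$, and $m_i>1$ for the order of its generic stabilizer. As $m',m''$ are coprime, no $D_i$ crosses itself, and $D_i\cap D_j=\emptyset$ if $i\neq j$ and $\gcd(m_i,m_j)>1$. Any point lies on at most two isotropy surfaces.

\begin{proposition}[{\cite[Theorem 36]{M1}, see also \cite{K}}]\label{prop:homology}
Suppose that $H_1(M,\ZZ)=0$. Then $H_1(X,\ZZ)=0$, the restriction map $H^2(X,\ZZ)\to\bigoplus_iH^2(D_i,\ZZ_{m_i})$ is surjective, and
$$
H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_i\ZZ_{m_i}^{2g_i},\qquad k=b_2(X)-1 .
$$
\end{proposition}

The following consequence is the way in which the torsion is read in \cite{K,M2,MRT}.

\begin{lemma}\label{lem:basis}
Suppose that $H_1(M,\ZZ)=0$. Then $t(p)\leq k+1$ for every prime $p$. If $t(p)=k+1$, then the isotropy surfaces with $p\,|\,m_i$ are disjoint, they form a basis of $H_2(X,\QQ)$, and the set of their genera is $\Gamma_p(M)$.
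\end{lemma}

\begin{proof}
Let $D_1,\ldots,D_s$ be the surfaces with $p\,|\,m_i$. We know that they are disjoint. By Proposition \ref{prop:homology}, evaluation on them gives a surjection $H^2(X,\ZZ)\to\ZZ_p^s$. A relation $\sum a_i[D_i]=0$ in $H_2(X,\QQ)$, with $a_i\in\ZZ$ not all divisible by $p$, would confine the image to a hyperplane. So the $[D_i]$ are linearly independent, and $s\leq k+1$.

By the formula for $H_2(M,\ZZ)$, the number $c(p^a)$ is the sum of $2g_i$ over the surfaces such that $p^a$ exactly divides $m_i$. Hence $t(p)\leq s$. If $t(p)=k+1$, then $s=k+1$, and the surfaces correspond bijectively to the exponents $a$ with $c(p^a)>0$.
\end{proof}

\subsection{Resolution of the orbit space}\label{subsec:resolution}

We use the symplectic resolution of Chen \cite[Theorems 1.1 and 1.5]{Ch}. It first removes the multiplicities $m_i$, keeping the surfaces $D_i$ symplectic. It then replaces each singular point $\CC^2/\ZZ_d$ by its minimal resolution, which is described in \cite[Section III.5]{BHPV}. The outcome is a symplectic $4$-manifold $\tX$ and a map $\pi:\tX\to X$, bijective over $X-P$, with these properties:
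\begin{itemize}
\item For $q\in P$, the fiber $\pi^{-1}(q)$ is a chain of symplectic spheres $E_1,\ldots,E_\ell$ with $E_a^2=-b_a\leq-2$.
\item The proper transform $\tD_i$ of $D_i$ is an embedded symplectic surface of genus $g_i$. All intersections among these surfaces and spheres are transverse and positive.
\item If $q\in D_i$, then $\tD_i$ meets the chain over $q$ in a single point, which lies on $E_1$ or on $E_\ell$. If $q\in D_i\cap D_j$, then one of $\tD_i,\tD_j$ meets $E_1$ and the other meets $E_\ell$.
\end{itemize}
Let $K$ be the canonical class of $\tX$. The adjunction formula gives
\begin{equation}\label{eqn:adj}
K\cdot E_a=b_a-2,\qquad K\cdot\tD_i+\tD_i^2=2g_i-2 .
\end{equation}

A regular neighbourhood of a chain is simply connected and negative definite, and its boundary is a lens space. By Mayer-Vietoris, $\tX$ and $X$ have the same first Betti number, and $\pi_*$ identifies $H_2(X,\QQ)$ with the orthogonal complement in $H_2(\tX,\QQ)$ of all the chains. This gives the intersection form of $X$. The class $[D_i]$ corresponds to the orthogonal projection of $[\tD_i]$.

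\begin{lemma}\label{lem:local}
Define $\theta_i$ and $s_{ij}=s_{ji}$, for $i\neq j$, by
$$
D_i^2=\tD_i^2+\theta_i,\qquad D_i\cdot D_j=\tD_i\cdot\tD_j+s_{ij}.
$$
Then $s_{ij}\geq0$ and $\sum_{j\neq i}s_{ij}\leq\theta_i$. Moreover $D_i\cdot D_j\geq0$ for $i\neq j$, and this number is zero if the two surfaces are disjoint.
\end{lemma}

\begin{proof}
For $q\in P$, let $Q_q=(-E_a\cdot E_b)$ be the positive definite matrix of the chain over $q$, and let $d_q$ be its determinant. Let $v_{i,q}$ be the vector with entries $\tD_i\cdot E_a$. Orthogonal projection gives
$$
D_i\cdot D_j=\tD_i\cdot\tD_j+\sum_{q\in P}v_{i,q}^T\,Q_q^{-1}\,v_{j,q}
$$
for all $i,j$. By the cofactor formula, the $(1,\ell)$ entry of $Q_q^{-1}$ is $1/d_q$, and its diagonal entries are positive integer multiples of $1/d_q$. Therefore
$$
s_{ij}=\sum_{q\in P\cap D_i\cap D_j}\frac1{d_q},\qquad \theta_i\geq\sum_{q\in P\cap D_i}\frac1{d_q}.
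$$
The statement follows, since a point of $D_i$ lies on at most one other isotropy surface.
\end{proof}

\subsection{Results from gauge theory}

We need two classical theorems. The first makes no assumption on the fundamental group.

\begin{theorem}[Donaldson \cite{D}]\label{thm:Donaldson}
If an oriented smooth $4$-manifold $Z$ has positive definite intersection form, then this form is diagonal over $\ZZ$. In particular $c^2\geq\sigma(Z)$ for the first Chern class $c$ of any spin$^c$ structure, where $\sigma$ denotes the signature.
\end{theorem}

The second combines the wall crossing formula \cite{KM,LL} with the theorem of Taubes \cite{T}. For an almost complex structure $J$, we call a class \emph{$J$-effective} if it is Poincar\'e dual to a sum $\sum n_aC_a$, possibly empty, of irreducible $J$-holomorphic curves with coefficients $n_a>0$.

\begin{theorem}\label{thm:Taubes}
Let $Y$ be a symplectic $4$-manifold with $b_1=0$, $b_2^+=1$ and canonical class $K_Y$, and let $J$ be a compatible almost complex structure. If $e\in H^2(Y,\ZZ)$ satisfies $e^2-K_Y\cdot e\geq0$, then $e$ or $K_Y-e$ is $J$-effective.
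\end{theorem}

For such a manifold $Y$ we also have
\begin{equation}\label{eqn:Noether}
K_Y^2=2\chi(Y)+3\sigma(Y)=\sigma(Y)+8\leq9 .
\end{equation}

\section{Many pairs of disjoint surfaces}\label{sec:one}

In this section $M\to X$ is the Seifert bundle of a quasi-regular K-contact structure with $H_1(M,\ZZ)=0$ and $b_2(M)=1$. Thus $b_1(X)=0$ and $b_2(X)=2$.

\begin{lemma}\label{lem:signature}
The intersection form of $X$ has signature $(1,1)$.
\end{lemma}

\begin{proof}
The chains are negative definite, so $b_2^+(X)=b_2^+(\tX)$. As $\tX$ is almost complex, $1-b_1(\tX)+b_2^+(\tX)$ is even. Hence $b_2^+(X)$ is odd, and it is at most $2$.
\end{proof}

The next lemma is familiar for algebraic surfaces of Picard number two. A similar argument in a plane of signature $(1,1)$ is used in \cite[Section 5]{M2}.

\begin{lemma}\label{lem:two}
At most two isotropy surfaces satisfy $D_i^2<0$.
\end{lemma}

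\begin{proof}
Choose coordinates on $H_2(X,\RR)$ in which the form is $x^2-y^2$. A vector of negative square has $|y|>|x|$. Among three such vectors there are two, $(x,y)$ and $(x',y')$, with $yy'>0$. Their product $xx'-yy'$ is negative. By Lemma \ref{lem:local}, this cannot happen for two different isotropy surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $A$ be the set of genera of the isotropy surfaces of negative square. It has at most two elements by Lemma \ref{lem:two}. If $t(p)=2$, then Lemmas \ref{lem:basis} and \ref{lem:local} give an orthogonal basis of $H_2(X,\QQ)$ formed by two isotropy surfaces with genera in $\Gamma_p(M)$. One of them has negative square by Lemma \ref{lem:signature}. So $A$ meets $\Gamma_p(M)$.
\end{proof}

\section{Bounding the intersection numbers}\label{sec:bounds}

In this section and the next, $M\to X$ is the Seifert bundle of a quasi-regular K-contact structure with $H_1(M,\ZZ)=0$ and $b_2(M)=0$. Thus $b_1(X)=0$ and $b_2(X)=1$. As $\tX$ is symplectic, the intersection form of $X$ is positive definite and $b_2^+(\tX)=1$. We prove two inequalities on $\tX$ whose constants do not depend on the singular points.

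\begin{proposition}\label{prop:pair}
Any two different isotropy surfaces satisfy
$$
\tD_i\cdot\tD_j\leq\tD_i^2+1+g_j-g_i .
$$
\end{proposition}

\begin{proof}
Put $\delta=[\tD_i]-[\tD_j]$, and twist the canonical spin$^c$ structure of $\tX$ by $\delta$. The resulting structure has first Chern class $c=2\delta-K$. We shall replace the chains by positive definite pieces, without changing the number $c^2-\sigma$.

Fix $q\in P$. Let $\alpha=1$ if $q\in D_i$ and $\alpha=0$ otherwise, and define $\beta$ in the same way for $D_j$. Number the chain over $q$ so that $\tD_i$ can only meet it in $E_\ell$, and $\tD_j$ can only meet it in $E_1$. By (\ref{eqn:adj}),
\begin{equation}\label{eqn:cE}
c\cdot E_a=2-b_a-2\beta\,[a=1]+2\alpha\,[a=\ell],
\end{equation}
where a bracket is $1$ if the equality inside it holds and $0$ otherwise.

The same chain occurs in a connected sum $W_q$ of copies of $\overline{\CP}{}^2$. Take a complex chart in $S^4$ and blow up a point, getting an exceptional class $e_{0,1}$. Then, for $a=1,\ldots,\ell$ in turn, blow up $b_a-1$ general points of the exceptional curve of class $e_{a-1,1}$, getting classes $e_{a,1},\ldots,e_{a,b_a-1}$. The proper transforms
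$$
E'_a=e_{a-1,1}-\sum_{h=1}^{b_a-1}e_{a,h},\qquad a=1,\ldots,\ell,
$$
form a chain of spheres with $(E'_a)^2=-b_a$. Let $e$ be the sum of all the exceptional classes, and put
$$
c_q=-e+2\beta\,e_{0,1}+2\alpha\,e_{\ell,1}.
$$
All coordinates of $c_q$ are $\pm1$. So $c_q$ is the first Chern class of a spin$^c$ structure on $W_q$, and $c_q^2=\sigma(W_q)$. We have $-e\cdot E'_a=2-b_a$. The class $e_{0,1}$ appears only in $E'_1$, with $e_{0,1}\cdot E'_1=-1$, and the class $e_{\ell,1}$ appears only in $E'_\ell$, with $e_{\ell,1}\cdot E'_\ell=1$. Comparing with (\ref{eqn:cE}), we get $c_q\cdot E'_a=c\cdot E_a$ for all $a$.

The two chains have as regular neighbourhood the same oriented plumbing $N_q$. It is simply connected, so a spin$^c$ structure on it is determined by the values of its first Chern class on the spheres. Hence the structures of $\tX$ and $W_q$ agree on $N_q$. Remove the interiors of the $N_q$, and glue along the boundaries to form
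$$
Z=\Big(\tX-\bigcup_{q\in P}N_q\Big)\ \cup\ \bigcup_{q\in P}-\big(W_q-N_q\big),
$$
where each $W_q-N_q$ has the reversed orientation. This is a closed oriented smooth $4$-manifold. The spin$^c$ structures glue to one on $Z$, with first Chern class $c_Z$.

Each $\partial N_q$ is a rational homology sphere. So the rational intersection forms of $\tX$, $W_q$ and $Z$ are the orthogonal sums of the forms of their pieces. The first piece of $Z$ has the form of $X$, which is positive definite. The other pieces are positive definite because each $W_q$ is negative definite. Thus $Z$ is positive definite. Squares of classes and signatures are additive over the pieces, and the contributions of the $N_q$ cancel, so
$$
c_Z^2-\sigma(Z)=\big(c^2-\sigma(\tX)\big)-\sum_{q\in P}\big(c_q^2-\sigma(W_q)\big)=c^2-\sigma(\tX).
$$
By Theorem \ref{thm:Donaldson} and (\ref{eqn:Noether}),
$$
0\leq c^2-\sigma(\tX)=4(\delta^2-K\cdot\delta)+8 .
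$$
Finally, (\ref{eqn:adj}) gives $\delta^2-K\cdot\delta=2\big(\tD_i^2-\tD_i\cdot\tD_j+g_j-g_i\big)$, and the result follows.
\end{proof}

Equality holds in Proposition \ref{prop:pair} when $D_i$ and $D_j$ are smooth curves of degrees $d$ and $d+1$ in $\CP^2$.

The second inequality is the symplectic version of a theorem of Hartshorne \cite{H}. It is known (see \cite{Ku} and \cite[Section 3]{LZ}), and we include the short proof.

\begin{lemma}\label{lem:Hartshorne}
Let $Y$ be a symplectic $4$-manifold with $b_1=0$ and $b_2^+=1$, and let $D\subset Y$ be a connected embedded symplectic surface of genus $g\geq1$. Then $D^2\leq4g+5$.
\end{lemma}

\begin{proof}
We may assume that $D^2\geq0$. After finitely many blow-downs, we may also assume that no symplectic $(-1)$-sphere is disjoint from $D$.

Take $J$ generic among the compatible almost complex structures for which $D$ is holomorphic. Let $C\neq D$ be an irreducible $J$-curve of geometric genus $h$. It has injective points outside $D$, so it is regular and $-K_Y\cdot C+h-1\geq0$. The adjunction inequality says that $C^2+K_Y\cdot C\geq2h-2$, with equality only if $C$ is embedded (see \cite{MS} for both facts). Adding them gives $C^2\geq h-1$. So either $C^2\geq0$, or $C$ is an embedded sphere with $C^2=K_Y\cdot C=-1$.

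The class $e=K_Y+[D]$ has $e^2-K_Y\cdot e=2g-2\geq0$, and $K_Y-e=-[D]$ has negative area. By Theorem \ref{thm:Taubes}, $e=\sum n_aC_a$ is $J$-effective. If $C_a^2\geq0$, then $e\cdot C_a\geq0$ by positivity of intersections. Otherwise $C_a$ is a $(-1)$-sphere, which must meet $D$, and $e\cdot C_a=-1+D\cdot C_a\geq0$. Hence
$$
0\leq e^2=K_Y^2+4g-4-D^2 ,
$$
and we conclude by (\ref{eqn:Noether}).
\end{proof}

\section{Counting the genera}\label{sec:count}

Now we prove Theorem \ref{thm:zero}. Let $g_1<\cdots<g_r$ be the elements of $\Gamma(M)\cap[1,G]$. We can suppose that $r\geq5$. By Lemma \ref{lem:basis}, there are isotropy surfaces $D_1,\ldots,D_r$ with these genera, and their classes in $H_2(X,\RR)\cong\RR$ are non-zero. Their products are non-negative by Lemma \ref{lem:local}. So there are real numbers $x_i>0$ with
$$
D_i\cdot D_j=x_ix_j,\qquad 1\leq i,j\leq r .
$$
With the notation of Lemma \ref{lem:local}, Proposition \ref{prop:pair} reads
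\begin{equation}\label{eqn:key}
x_i(x_j-x_i)+\theta_i-s_{ij}\leq1+g_j-g_i,\qquad i\neq j .
\end{equation}

\begin{lemma}\label{lem:three}
The following hold:
\begin{enumerate}
\item $x_j(x_j-x_i)\geq j-i-1$ for $i<j$. In particular $x_1\leq\cdots\leq x_r$.
\item $\sum_{h\neq i,j}(s_{ih}+s_{jh})\leq2+(x_j-x_i)^2$ for $i\neq j$.
\item $x_{r-2}^2\leq4G+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), exchange $i$ and $j$ in (\ref{eqn:key}), and use $\theta_j\geq s_{ij}$ and $g_j-g_i\geq j-i$.

For (2), add (\ref{eqn:key}) to the same inequality with $i$ and $j$ exchanged. This gives
$$
(\theta_i-s_{ij})+(\theta_j-s_{ij})\leq2+(x_j-x_i)^2 .
$$
By Lemma \ref{lem:local}, the left hand side is at least the sum in the statement.

For (3), take $i=r-2$ and add the inequalities (\ref{eqn:key}) for $j=r-1$ and $j=r$. We have $x_j\geq x_i$ in both, and $s_{i,r-1}+s_{ir}\leq\theta_i$. Hence $\theta_i\leq2+2(G-g_i)$. By Lemma \ref{lem:Hartshorne}, and since $g_i\leq G-2$,
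$$
x_i^2=\tD_i^2+\theta_i\leq2g_i+2G+7\leq4G+3 .
$$
\end{proof}

\begin{proposition}\label{prop:count}
Let $R=x_{r-2}$ and $n=r-4$. Then $n\leq9R$.
\end{proposition}

\begin{proof}
Suppose that $n>9R$. We only use the surfaces $D_1,\ldots,D_{n+2}$, for which $0<x_h\leq R$.

The $n$ differences $x_{i+2}-x_i$, $1\leq i\leq n$, add up to at most $2R$. Fix $i$ for which this difference is smallest, and put $j=i+2$ and $u=x_j-x_i$. Using Lemma \ref{lem:three}(1) for the lower bound, we have
\begin{equation}\label{eqn:u}
\frac1R\leq u\leq\frac{2R}{n}<1 .
\end{equation}

Let $I=\{1,\ldots,n+2\}-\{i,j\}$, a set with $n$ elements. For $h\in I$ put
$$
z_h=(\tD_j-\tD_i)\cdot\tD_h\in\ZZ,\qquad \varepsilon_h=s_{ih}+s_{jh}.
$$
Then $ux_h=z_h+s_{jh}-s_{ih}$. Together with Lemma \ref{lem:three}(2), this gives
\begin{equation}\label{eqn:near}
|ux_h-z_h|\leq\varepsilon_h,\qquad \sum_{h\in I}\varepsilon_h\leq3 .
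\end{equation}
Divide $I$ into classes according to the value of $z_h$, and let $n_1,\ldots,n_\nu$ be their cardinalities.

First we bound the number of classes. By (\ref{eqn:near}), any two of the integers $z_h$ differ by at most $uR+3$. As $uR\geq1$,
\begin{equation}\label{eqn:nu}
\nu\leq uR+4\leq5uR .
\end{equation}

Next we bound their sizes. If $h<h'$ are in the same class, then $u(x_{h'}-x_h)\leq\varepsilon_h+\varepsilon_{h'}$ by (\ref{eqn:near}). So Lemma \ref{lem:three}(1) gives
\begin{equation}\label{eqn:same}
h'-h-1\leq\frac Ru\,(\varepsilon_h+\varepsilon_{h'}).
\end{equation}
In a class $h_1<\cdots<h_m$, apply (\ref{eqn:same}) to the disjoint pairs $(h_a,h_{m+1-a})$, $1\leq a\leq m/2$. The left hand sides add up to at least
$$
\sum_{1\leq a\leq m/2}(m-2a)\geq\frac{m(m-2)}4 .
$$
Now sum over all the classes. Each $\varepsilon_h$ is used at most once, so by (\ref{eqn:near}),
$$
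\sum_{b=1}^{\nu}n_b^2-2n=\sum_{b=1}^\nu n_b(n_b-2)\leq\frac{12R}{u}.
$$
The Cauchy-Schwarz inequality, (\ref{eqn:nu}) and (\ref{eqn:u}) then give
$$
n^2\leq\nu\sum_{b=1}^\nu n_b^2\leq5uR\left(\frac{12R}u+2n\right)=60R^2+10unR\leq80R^2 .
$$
This contradicts $n>9R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
If $G\leq361$, then $r\leq G\leq19\sqrt G$. If $G>361$, then Proposition \ref{prop:count} and Lemma \ref{lem:three}(3) give
$$
r\leq4+9\sqrt{4G+3}\leq18\sqrt G+5\leq19\sqrt G .
$$
\end{proof}

\section{Proof of the non-K-contact property}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the groups (\ref{eqn:ex1}) and (\ref{eqn:ex0}) all the numbers $c(p^i)$ are even, so the manifolds described in the introduction exist.

For (\ref{eqn:ex1}) we have $k=1$ and $t(3)=t(5)=t(7)=2$, and $t(p)=0$ for the other primes. So the G-K condition holds both for $i(M)=0$ and for $i(M)=\infty$. The sets $\Gamma_3(M)=\{3\}$, $\Gamma_5(M)=\{2\}$ and $\Gamma_7(M)=\{1\}$ are pairwise disjoint. By Theorem \ref{thm:one}, neither manifold is K-contact.

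For (\ref{eqn:ex0}) we have $k=0$, $i(M)=0$ and $t(p)\leq1$ for all $p$, so the G-K condition holds. Here $\Gamma(M)=\{1,\ldots,N\}$, and $N>19\sqrt N$ because $N\geq362$. By Theorem \ref{thm:zero}, $M$ is not K-contact.
\end{proof}

\begin{corollary}
The manifolds (\ref{eqn:ex1}) and (\ref{eqn:ex0}) carry contact forms, and they carry nowhere zero vector fields all of whose orbits are closed. However, every Reeb field on them has an orbit that is not closed.
\end{corollary}

\begin{proof}
The first assertion follows from the G-K condition. If all the orbits of a Reeb field were closed, then its flow would be a circle action by Wadsley's theorem \cite{W}. An invariant compatible complex structure on the contact distribution would then define a K-contact structure.
\end{proof}

\begin{remark}\label{rem:sharp}
Only the constant in Theorem \ref{thm:zero} can be improved. Using smooth curves in $\CP^2$ as isotropy surfaces, Mu\~noz and Tralle \cite{MT} realize any finite set of positive triangular numbers as $\Gamma(M)$, with $M$ a simply connected Sasakian rational homology sphere. There are about $\sqrt{2G}$ triangular numbers in $[1,G]$.
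\end{remark}

\begin{remark}
The G-K condition looks at each prime separately, and no condition of that kind can characterize the K-contact rational homology spheres. Let $p$ be a prime not dividing $2g+1$, and consider the link of the isolated weighted homogeneous singularity
$$
w^p+xz^2+x^{2g+1}+y^{2g+1}=0 .
$$
It is simply connected and Sasakian \cite[Chapter 9]{BG}. Its orbit space is the weighted projective plane $\CP(1,1,g)$, and its only isotropy surface is $\{w=0\}$, of genus $g$ and multiplicity $p$. By Proposition \ref{prop:homology}, its second homology is $\ZZ_p^{2g}$. So if we choose $p_g\nmid 2g+1$ for every $g$, then the manifold (\ref{eqn:ex0}) is a connected sum of Sasakian manifolds, one for each prime.
\end{remark}

\end{document}
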